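# Sharp well-posedness and large-data global solutions for the space-time fractional NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $i^\beta\partial_t^\beta u=|D|^\alpha u\pm|u|^{p-1}u$ on the line, with a Caputo derivative and odd $p\ge3$. We prove local well-posedness for all $1<\alpha\le2$ and all $0<\beta<1$, down to and including the lowest Sobolev exponent at which the flow can be smooth. For $p\ge5$ this is the scaling exponent, and small data give global solutions. For $\alpha<1$, Picard iteration fails in every Sobolev space. For $p=3$ and $\beta\ge5\alpha/(8\alpha-4)$ we prove global well-posedness in $H^{\alpha/2}$, for data of any size and either sign.

## 1. Introduction

Let $0<\beta<1$, $\mu=\pm1$, and let $p\ge3$ be odd. Consider
$$i^\beta\partial_t^\beta u=|D|^\alpha u+F(u),\qquad F(u)=\mu|u|^{p-1}u,\qquad u(0)=f\in H^s(\mathbb R).$$
As in [G], a solution means a solution of the integral equation
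$$u=Sf+G*F(u).\tag{1}$$
Here $*$ is convolution in time, and $S,G$ are the spatial multipliers which vanish for $t<0$ and for $t>0$ are given by the Mittag-Leffler functions
$$S(t,\xi)=E_\beta(i^{-\beta}t^\beta|\xi|^\alpha),\qquad G(t,\xi)=i^{-\beta}t^{\beta-1}E_{\beta,\beta}(i^{-\beta}t^\beta|\xi|^\alpha).$$
Put
$$\sigma=\alpha/\beta,\qquad d=\sigma-\alpha,\qquad q=p-1.$$
The operator $G$ loses $d$ derivatives. Equation (1) is invariant under $u_\lambda(t,x)=\lambda^{\alpha/q}u(\lambda^\sigma t,\lambda x)$, with critical exponent $s_c=\frac12-\frac\alpha q$.

### Known results

For $\alpha<2$, Grande [G, Theorem 1.2] proved local well-posedness under the conditions
$$2\alpha>\sigma+1,\qquad s\ge\tfrac12-\tfrac1{2(p-1)}.\tag{2}$$
The first condition forces $\beta>2/3$. He also showed that the flow is not $C^p$ for $s<s_c$. He left open both the gap in regularity and global existence.

Yang and Zhou [YZ, Theorem 4.3] have a local result under the same restrictions (2). Their global results concern small data and $\alpha>2$. To my knowledge, (2) has not been improved, and no large-data global result for (1) is known. The equation with $i$ in place of $i^\beta$, studied in [SZL], has a decaying propagator and no derivative loss.

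The memoryless cubic model $iv_t+|D|^\sigma v=|D|^d(|v|^2v)$ was treated by Panthee, Patterson and Wang [PPW]. They prove local well-posedness for $0\le d<\sigma-1$ and $s\ge\frac d2+\frac{2-\sigma}4$. This agrees with our cubic threshold, but their model omits the memory terms of (1).

### New results

Define
$$s_*=\frac{2+\sigma-2\alpha}{4}\quad(p=3),\qquad s_*=s_c\quad(p\ge5).$$
For $\alpha\le2$ we have $s_*\ge0$. The spaces $X^s$ below are defined in Section 2.

**Theorem A.** *Let $1<\alpha\le2$, $0<\beta<1$ and $s\ge s_*$. For each $f\in H^s$ there are $T^*\in(0,\infty]$ and a solution $u$ of (1) that belongs to $C([0,T];H^s)\cap X^s([0,T])$ for every $T<T^*$. Moreover:*

1. *The solution is unique in $X^{s_*}([0,T])$. If $T^*<\infty$, its norm in this space is unbounded as $T\uparrow T^*$. In particular $T^*$ does not depend on $s$.*
2. *For each $T$, the set $\{f:T^*>T\}$ is open in $H^s$. On it, $f\mapsto u\in C([0,T];H^s)\cap X^s([0,T])$ is real-analytic.*
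3. *If $p=3$ or $s>s_*$, then $T^*$ is bounded below in terms of $\|f\|_{H^s}$.*
4. *If $p\ge5$ and $\|f\|_{\dot H^{s_c}}$ is small, then $T^*=\infty$ and $\sup_t\|u(t)\|_{\dot H^{s_c}}\lesssim\|f\|_{\dot H^{s_c}}$.*

Theorem A places no restriction on $\beta$. Where $2\alpha>\sigma+1$, the exponent $s_*$ is strictly smaller than the one in (2).

**Theorem B.** *Let $0<\beta<1$ and $\mathcal A(f)=G*F(Sf)$. Suppose that either $1<\alpha\le2$ and $s<s_*$, or $0<\alpha<1$ and $s\in\mathbb R$. Then for every $T>0$ the estimate*
$$\sup_{0\le t\le T}\|\mathcal A(f)(t)\|_{H^s}\lesssim\|f\|_{H^s}^p\qquad(f\in H^\infty)\tag{3}$$
*is false.*

Since $\mathcal A$ is the $p$-th Taylor coefficient of the solution map at $0$, this is the usual failure of $C^p$ dependence.

**Theorem C.** *Let $p=3$, $\mu=\pm1$, $1<\alpha\le2$ and $\frac{5\alpha}{8\alpha-4}\le\beta<1$. Then $T^*=\infty$ for every $f\in H^s$ with $s\ge\alpha/2$.*

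For example, take the model case of [G, Theorem 1.1], namely $(\alpha,\beta,p)=(\frac74,\frac78,3)$. The local threshold drops from $H^{1/4}$ to the sharp $H^{1/8}$, and all $H^{7/8}$ solutions are global.

We do not treat $\alpha=1$, and we do not claim that the range in Theorem C is optimal.

### Methods and credit

The local theory uses the smoothing and maximal-function norms of Kenig, Ponce and Vega [KPV], including their double smoothing effect. We decompose in both space and time frequency. This handles the memory terms even when $\beta\le\frac12$, where they are not square integrable in time. Theorem B follows the method of [B, MST].

For Theorem C we use the classical spectral representation of Mittag-Leffler functions to obtain a conserved, indefinite energy. Realizing a system with memory inside a conservative one is a known idea: see [FS], and [GS] for the different operator $(\partial_t-i\Delta)^s$. The final iteration is in the spirit of [CHT].

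## 2. Function spaces

We write $\hat u$ for the spatial Fourier transform and $\tilde u(\tau,\xi)=\int e^{it\tau}\hat u(t,\xi)\,dt$. We use two standard facts about Mittag-Leffler functions [GKMR]. First, for $\operatorname{Im}z>0$,
$$\int_0^\infty e^{izt}G\,dt=\frac1{z^\beta-|\xi|^\alpha},\qquad\int_0^\infty e^{izt}S\,dt=\frac{iz^{\beta-1}}{z^\beta-|\xi|^\alpha}.\tag{4}$$
Second, for $t>0$,
$$S=\tfrac1\beta e^{-it|\xi|^\sigma}+e_0(t|\xi|^\sigma),\qquad G=|\xi|^d\Big(-\tfrac i\beta e^{-it|\xi|^\sigma}+e_1(t|\xi|^\sigma)\Big),\tag{5}$$
where $|e_0(r)|\lesssim\langle r\rangle^{-\beta}$ and $|e_1(r)|\lesssim\min(r^{\beta-1},r^{-1-\beta})$.

In Sections 2–5 we assume $1<\alpha\le2$, so $\sigma>1$. Set $\kappa=\sigma/4$ if $p=3$, and $\kappa=\frac12-\frac1q$ if $p\ge5$. Also set
$$\delta=\frac{\alpha-1}q\in(0,\tfrac12],\qquad\epsilon=\frac\delta4,\qquad w(r)=\max(r,r^\epsilon).$$
Then $s_*=\kappa-\delta$.

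The letters $N,K$ range over $1,2,4,\dots$. Fix an even bump function $\varphi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}$ and $Q_{\le K}$ have symbols $\varphi(\xi/N)$ and $\varphi(|\tau|^{1/\sigma}/K)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$, and define $Q_K$ likewise.

A function has *type* $(N,K)$ if its space-time spectrum lies in the support of the symbol of $P_NQ_K$. The pair $(N,K)$ is *resonant* if $N,K\ge2$ and $\frac18\le N/K\le8$. Define
$$|u|_{N,K}=\|u\|_{L^2}+\|u\|_{L^\infty_tL^2_x}+N^{-\frac12}K^{\frac\sigma2}\|u\|_{L^\infty_xL^2_t}+N^{-\frac14}\|u\|_{L^4_xL^\infty_t}+N^{-\frac\sigma4}\|u\|_{L^2_xL^\infty_t},$$
$$\|u\|_{N,K}=\begin{cases}|u|_{N,K}&\text{if }(N,K)\text{ is resonant},\\K^{\sigma/2}\|u\|_{L^2}&\text{otherwise}.\end{cases}$$
For $u$ of type $(N,K)$, Bernstein's inequalities give
$$|u|_{N,K}\lesssim\|u\|_{N,K}\lesssim K^{\frac\sigma2}\|u\|_{L^2}\lesssim K^\sigma\|u\|_{L^1_tL^2_x},\tag{6}$$
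$$\|u\|_{L^q_xL^\infty_t}\lesssim N^\kappa\|u\|_{N,K},\qquad\|u\|_{L^\infty}\lesssim N^{\frac12}\|u\|_{N,K},\qquad\|u\|_{L^2_xL^\infty_t}\lesssim K^{\frac\sigma2}\|u\|_{L^2}.\tag{7}$$
For $s\ge0$ define
$$c_u(N)=\sum_Kw(N/K)\|P_NQ_Ku\|_{N,K},\qquad\|u\|_{X^s}=\|N^sc_u(N)\|_{\ell^2_N}.$$

Since $w(N/K)\ge K^{-\sigma/2}$, and $w\sim1$ on resonant pairs, we have $X^s\subset L^2$. By (6) and Fatou's lemma, the norm is lower semicontinuous under $L^2$ convergence. So $X^s$ is a Banach space. It is invariant under translations and conjugation, and functions with bounded spectrum are dense in it.

For an interval $I$, let $X^s(I)$ be the subspace of functions supported in $I\times\mathbb R$. Functions on $I$ are extended by zero.

**Lemma 1.**

(a) *$X^{s_*}\subset L^p(\mathbb R^2)$. In particular $F(u)\in L^1$ for $u\in X^{s_*}$.*

(b) *If $m=m(t)$, then $\|mu\|_{X^s}\lesssim(\sup|m|+\operatorname{Var}m)\|u\|_{X^s}$.*

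(c) *For $0<\eta<\epsilon$,*
$$c_{1_Iu}(N)\lesssim|I|^{\eta/\sigma}\sum_KK^\eta w(N/K)\|P_NQ_Ku\|_{N,K}.$$
*For each $u\in X^s$, $\|1_Iu\|_{X^s}\to0$ as $|I|\to0$, uniformly in the position of $I$.*

(d) *For $\lambda\in2^{\mathbb Z}$, the map $u\mapsto u_\lambda$ is an isomorphism of $X^s$.*

*Proof.* (a) Let $\ell=\max(6,p+1)$. For $u$ of type $(N,K)$,
$$\|u\|_{L^\ell}^\ell\le\|u\|_{L^\infty}^{\ell-6}\|u\|_{L^4_xL^\infty_t}^4\|u\|_{L^\infty_xL^2_t}^2\lesssim N^{\frac\ell2-1}K^{-\sigma}\|u\|_{N,K}^\ell.$$
The series $\sum_{N,K}N^{\frac12-\frac1\ell-s_*}K^{-\sigma/\ell}/w(N/K)$ converges because $\epsilon<\sigma/\ell$ and $s_*>\frac12-\frac{1+\sigma}\ell$. For $p=3$ the last inequality reads $2+5\sigma>6\alpha$. For $p\ge5$ it follows from $2\alpha\le q$ and $\sigma>\alpha$. Hence $X^{s_*}\subset L^2\cap L^\ell$.

(b) Normalize $m$, so that $\|m(\cdot+h)-m\|_{L^1}\le|h|$. Fix $N$, and put $v=P_Nu$ and $b_L=\|Q_Lv\|_{N,L}$. Writing $Q_K$ as a convolution gives
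$$\|[Q_K,m]g\|_{L^2}\lesssim K^{-\frac\sigma2}\|g\|_{L^\infty_tL^2_x},\qquad\|(1-Q_{\le L})m\|_{L^1}\lesssim L^{-\sigma}.\tag{8}$$
We claim that
$$\|Q_K(mv)\|_{N,K}\lesssim\sum_L\min(1,K/L)^\sigma\,b_L.\tag{9}$$
If $L>8K$, only $(1-Q_{\le L/8})m$ contributes to $Q_K(mQ_Lv)$, and (6) and (8) apply. It remains to treat $Q_{\le8K}v$.

If $(N,K)$ is nonresonant, use (8) and the identity
$$Q_K(mQ_{\le8K}v)=mQ_Kv+[Q_K,m]Q_{\le8K}v.$$
If $(N,K)$ is resonant, then $Q_K(mQ_{\le K/4}v)=[Q_K,m]Q_{\le K/4}v$ is bounded by (6) and (8). For $K/2\le L\le8K$ we have directly $|Q_K(mQ_Lv)|_{N,K}\lesssim|Q_Lv|_{N,L}\lesssim b_L$. This proves (9).

Now $w(N/K)/w(N/L)$ is at most $L/K$ for $K\le L$, and at most $(L/K)^\epsilon$ for $K\ge L$. Since $\sigma>1$, summing (9) in $K$ gives $c_{mu}\lesssim c_u$.

(c) By (6), we also have $\|Q_K(1_IQ_Lv)\|_{N,K}\lesssim|I|K^\sigma b_L$. So for $m=1_I$ the coefficient in (9) improves to
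$$\min\big(1,(K/L)^\sigma,|I|K^\sigma\big)\le|I|^{\eta/\sigma}K^\eta\min(1,K/L)^{\sigma-\eta}.$$
Sum in $K$ as before. The second assertion follows by density and (b).

(d) For $\lambda=2$, the dilation sends $(N,K)$ to $(2N,2K)$, except that an index $1$ is split between $1$ and $2$. Resonance and nonresonance are preserved for all but finitely many pairs. On those pairs all our norms are equivalent to the $L^2$ norm. ∎

## 3. Linear estimates

For $0<\varrho\le1$, let $Y_1,\dots,Y_5$ denote the norms
$$\|\cdot\|_{L^\infty_xL^2_t},\quad\|\cdot\|_{L^4_xL^\infty_t},\quad\varrho^{\frac14}\|\cdot\|_{L^2_xL^\infty_t},\quad\|\cdot\|_{L^\infty_tL^2_x},\quad\varrho^{\frac12}\|\cdot\|_{L^2}.$$
Let $Y_j'$ be the norm with the conjugate exponents and the reciprocal weight.

**Lemma 2.** *Let $0\le\phi\in C_c^\infty(\mathbb R\setminus\{0\})$ and*
$$\mathcal Rg(t)=\int_{-\infty}^te^{-(t-t')(\varrho+i|D|^\sigma)}\phi(D)g(t')\,dt'.$$
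*Then $\mathcal R$ and $\mathcal R^*$ are bounded from $Y_j'$ to $Y_l$ for all $j,l$, uniformly in $\varrho$.*

*Proof.* By reflection we may assume $\operatorname{supp}\phi\subset(0,\infty)$. The kernels of $\mathcal R$ and $\mathcal R^*$ are $1_{\pm t>0}k$, where
$$k(t,x)=\frac{e^{-\varrho|t|}}{2\pi}\int e^{ix\xi-it\xi^\sigma}\phi(\xi)\,d\xi.$$
Outside a cone $C^{-1}\le x/t\le C$, integration by parts gives $|k|\lesssim\langle(t,x)\rangle^{-10}$. Inside the cone, van der Corput's lemma gives $|k|\lesssim\langle t\rangle^{-1/2}e^{-\varrho|t|}$. Therefore
$$\sup_t|k|\lesssim\langle x\rangle^{-\frac12}\langle\varrho x\rangle^{-2},\qquad1_{\pm t>0}k=1_{\pm x>0}k+O(\langle(t,x)\rangle^{-10}).\tag{10}$$
The first majorant has $L^1$ norm $O(\varrho^{-1/2})$ and $L^{4/3}$ norm $O(\varrho^{-1/4})$. The Young and Hardy–Littlewood–Sobolev inequalities now give the cases $j,l\in\{2,3\}$, for $\mathcal R$, for $\mathcal R^*$, and for convolution with $k$.

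The time Fourier transform of $k(\cdot,x)$ is bounded by
$$\int\frac{\varrho\,\phi(\xi)}{\varrho^2+(\tau-\xi^\sigma)^2}\,d\xi\lesssim1.$$
So convolution with $k$ maps $Y_1'$ to $Y_1$. This operator is positive semidefinite. By Cauchy–Schwarz it therefore maps $Y_1'$ to $Y_l$ for $l\le3$.

By Minkowski's inequality, a bound on $Y_1'=L^1_xL^2_t$ is equivalent to the same bound for inputs $\delta_y(x)g_0(t)$. For such inputs, replacing $k$ by $1_{\pm x>0}k$ only multiplies the output by an indicator function. The error in (10) is handled by Young's inequality. With duality, this gives all cases $j,l\le3$.

Finally, $v=\mathcal Rg$ satisfies
$$\tfrac d{dt}\|v\|_2^2+2\varrho\|v\|_2^2=2\operatorname{Re}\langle\phi(D)g,v\rangle.$$
Thus $\|v\|_{Y_4}^2+\|v\|_{Y_5}^2\lesssim\|g\|_{Y_j'}\|v\|_{Y_j}$ for every $j$. This gives $l=4,5$ for every $j$. The same argument applies to $\mathcal R^*$, and duality gives the remaining cases. ∎

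Let $\mathcal Gg=e^{-t}G*(e^tg)$. By (4), its symbol is $((\tau+i)^\beta-|\xi|^\alpha)^{-1}$.

**Lemma 3.** *With the supremum taken over $v$ of type $(N,K)$ with $\|v\|_{N,K}\le1$,*
$$\|P_NQ_K\mathcal Gg\|_{N,K}\lesssim\frac{K^\sigma}{\max(N,K)^\alpha}\sup_v\Big|\iint gv\Big|.\tag{11}$$
*Also,*
$$\|P_NQ_K(e^{-t}Sf)\|_{N,K}\lesssim\min(1,K/N)^\alpha\|P_Nf\|_2.\tag{12}$$
*Estimate (12) holds as well with $1_{t>0}e^{-it|D|^\sigma}$ in place of $S$.*

*Proof.* On a nonresonant block,
$$|(\tau+i)^\beta-|\xi|^\alpha|\gtrsim\max(N,K)^\alpha,\qquad|\tau+i-|\xi|^\sigma|\gtrsim\max(N,K)^\sigma.$$
Indeed, either one term dominates, or $N,K\le8$ and the imaginary part is bounded below. All the claims then follow from (4) and Plancherel's theorem.

On a resonant block, rescale $(\tau,\xi)$ by $(N^\sigma,N)$ and put $\varrho=N^{-\sigma}$. Up to a common normalization, the five terms of $|\cdot|_{N,K}$ become $Y_1,\dots,Y_5$. The quotient
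$$\frac{z-|\xi|^\sigma}{z^\beta-|\xi|^\alpha},\qquad z=\tau+i\varrho,$$
is smooth on $|\tau|\sim|\xi|\sim1$, uniformly for $0\le\varrho\le1$, because its singularity is removable.

Hence, in the original variables, $P_NQ_K\mathcal G$ is $N^d$ times a composition of two operators. One is the rescaled $\mathcal R$, with symbol $i\phi(\xi/N)/(\tau+i-|\xi|^\sigma)$. The other is convolution with a kernel of type $(N,K)$ and bounded $L^1$ norm.

To estimate one of the five norms, pair with a test function $h$ of unit dual norm. By Lemma 2, $(P_NQ_K\mathcal G)^*h$ has $\|\cdot\|_{N,K}$ norm $O(N^d)$. This proves (11). The same factorization, with Lemma 2 for $j=4$ and input $\delta_0(t)P_Nf$, proves (12) and its variant. ∎

Since $\alpha>1$, estimate (12) can be summed against $w(N/K)$. With Lemma 1(b), we get
$$\|1_{[0,T]}Sf\|_{X^s}\lesssim_T\|f\|_{H^s},\qquad\|1_Ie^{-it|D|^\sigma}f\|_{X^s}\lesssim\|f\|_{H^s}\quad(|I|\le1).\tag{13}$$
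Also $Sf\in C([0,\infty);H^s)$, by (5) and dominated convergence.

## 4. The multilinear estimate

**Lemma 4.** *Let $v_j$ have type $(N_j,K_j)$ for $0\le j\le p$, with $N_0\ge\dots\ge N_p$. Put $K=\max K_j$. Then $\iint\prod v_j$ vanishes unless $N_0\sim N_1$ and at least two of the $K_j$ are comparable to $K$. Moreover,*
$$\Big|\iint\prod_{j=0}^pv_j\Big|\lesssim K^{-\sigma}N_0\prod_{j\ge2}N_j^\kappa\,\prod_{j=0}^p\|v_j\|_{N_j,K_j}.$$

*Proof.* The vanishing follows from the Fourier supports. Normalize the $v_j$, and choose $a\ne b$ with $K_a\sim K_b\sim K$.

Suppose $p\ge5$. Put $v_a,v_b$ in $L^\infty_xL^2_t$ and the other $q$ factors in $L^q_xL^\infty_t$. This gives the bound $K^{-\sigma}(N_aN_b)^{1/2}\prod_{j\ne a,b}N_j^\kappa$, which suffices because $\kappa\le\frac12$.

Suppose $p=3$ and $K\gg N_0$. Then $v_a,v_b$ are nonresonant. Putting them in $L^2$ and the other two factors in $L^\infty$ gives $K^{-\sigma}N_0$.

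Suppose $p=3$ and $K\lesssim N_0$. Every resonant index $j\in\{0,1\}$ has $K_j\sim K$, so we may choose $\{a,b\}$ to contain all such indices. Put $v_a,v_b$ in $L^\infty_xL^2_t$ and the other two factors in $L^2_xL^\infty_t$. By (7), each of the latter costs $O(1)$ if it is nonresonant. If it is resonant, it costs $N_j^\kappa$ and has $j\ge2$. ∎

**Proposition 5.** *Let $s\ge0$, let $I$ be an interval with $|I|\le T$, and let $u_j\in X^s(I)\cap X^{s_*}(I)$. Then*
$$\|1_IG*(u_1\cdots u_p)\|_{X^s\cap C(I;H^s)}\lesssim_{s,T}\sum_j\|u_j\|_{X^s}\prod_{l\ne j}\|u_l\|_{X^{s_*}}.\tag{14}$$

*Proof.* By translation and Lemma 1(b), applied to truncated exponentials, it suffices to estimate $U=\mathcal G(u_1\cdots u_p)$ on the whole line. By density and Lemma 1(a), we may assume that the $u_j$ have bounded spectrum. We bound
$$C(N_0)=\sum_{K_0}\max(1,N_0/K_0)\|P_{N_0}Q_{K_0}U\|_{N_0,K_0}.$$
This controls both $c_U(N_0)$ and the $C_tL^2_x$ norm of $P_{N_0}U$.

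Write $c_j=c_{u_j}$. Since $w$ is increasing and $\epsilon<\delta<1$,
$$\sum_{L\le K}\|P_NQ_Lu_j\|_{N,L}\le\frac{c_j(N)}{w(N/K)},\qquad\sum_N\frac{N^\kappa c_j(N)}{w(N/K)}\lesssim K^\delta\|u_j\|_{X^{s_*}}.\tag{15}$$

Decompose the inputs into blocks $(N_j,K_j)$. By symmetry assume $N_1\ge\dots\ge N_p$, and let $K=\max_{j\ge1}K_j$. Apply (11) and Lemma 4. Only $K_0\lesssim K$ contributes, and since $\sigma>\alpha>1$,
$$\sum_{K_0\lesssim K}\frac{\max(1,N_0/K_0)K_0^\sigma}{\max(N_0,K_0)^\alpha}\lesssim K^{\sigma-1}\max(N_0,K)^{1-\alpha}.$$

*Case 1: $N_0\ge N_2$.* Then $N_0\sim N_1$. Use (15) and $q\delta=\alpha-1$. The contribution to $C(N_0)$ is at most a constant times
$$\sum_{N_1\sim N_0}c_1(N_1)\prod_{j\ge2}\|u_j\|_{X^{s_*}}\sum_K\frac{N_0/K}{w(N_0/K)}\Big(\frac K{\max(N_0,K)}\Big)^{\alpha-1}.$$
The last summand is $(K/N_0)^{\alpha-1}$ for $K\le N_0$ and $(N_0/K)^{1-\epsilon}$ for $K>N_0$. So the sum in $K$ is $O(1)$.

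*Case 2: $N_0<N_2$.* Then $N_1\sim N_2$. The contribution is at most a constant times
$$\sum_{N_1\sim N_2>N_0}N_0^\kappa N_1\,c_1(N_1)c_2(N_2)\prod_{j\ge3}\|u_j\|_{X^{s_*}}\sum_K\frac{K^{-\alpha+(q-1)\delta}}{w(N_1/K)^2}.$$
The power of $K$ is $-1-\delta$, and $2\epsilon<1+\delta<2$. So the sum in $K$ is $O(N_1^{-1-\delta})$. Since $s_*+\delta=\kappa$, we obtain the bound
$$\sum_{N_1>N_0}(N_0/N_1)^\kappa c_1(N_1)\prod_{j\ge2}\|u_j\|_{X^{s_*}}.$$

In both cases, multiply by $N_0^s$ and apply Young's inequality in $\ell^2$. ∎

## 5. Proof of Theorem A

On a compact interval $I$, consider
$$u=g+1_IG*F(u),\qquad u\in X^{s_*}(I).\tag{16}$$

**Small sources.** Fix $r\ge0$ and let $|I|\le1$. Suppose $\|g\|_{X^{s_*}}$ is small, depending on $r$. By (14), Picard iteration converges in $X^{s_*}(I)$. Applying (14) to the iterates and using lower semicontinuity, we get
$$\|u\|_{X^{s_*}}\le2\|g\|_{X^{s_*}},\qquad\|u\|_{X^r}\le2\|g\|_{X^r}.\tag{17}$$
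By (13) and Lemma 1(c), this applies to $g=1_{[0,T]}Sf$ for small $T$. This proves local existence. Continuity in $H^s$ follows from (14).

**Uniqueness, regularity and dependence.** Let $u$ be any solution of (16). By Lemma 1(c), we can split $I$ into finitely many consecutive intervals $I_j$ on which $u_j=1_{I_j}u$ is as small as we wish in $X^{s_*}$. By causality, $u_j$ solves (16) on $I_j$ with source
$$g_j=1_{I_j}\Big(g+\sum_{l<j}G*F(u_l)\Big).$$
That equation and (14) show that $g_j$ is also small in $X^{s_*}$.

Given two solutions, take a common partition and apply (14) to their difference on $I_1,I_2,\dots$ in turn. This proves uniqueness. If $g\in X^s$, induction on $j$ with (14) and (17) gives $u\in X^s$.

In the norm $\|\cdot\|_{X^{s_*}}+\vartheta\|\cdot\|_{X^s}$, the multilinear operator in (14) is bounded uniformly in $\vartheta>0$. For small $\vartheta$, each $u_j$ is small in this norm. The analytic implicit function theorem, applied on each $I_j$ in turn, gives assertion 2.

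**Continuation.** Let $T^*$ be the maximal time. Suppose that $T^*<\infty$ and that $\|1_{[0,T]}u\|_{X^{s_*}}$ stays bounded. Lower semicontinuity gives $u\in X^{s_*}([0,T^*])$. By (13), (14) and Lemma 1(c), the source
$$1_{[T^*,T^*+h]}\big(Sf+G*(1_{[0,T^*]}F(u))\big)$$
is small for small $h$. So $u$ extends, a contradiction. This completes assertion 1.

**Lifespan.** By (12) and Lemma 1(b),(c),
$$\|1_{[0,T]}Sf\|_{X^{s_*}}\lesssim T^{\eta/\sigma}\|f\|_{H^{s_*+\eta}}\qquad(T\le1,\ 0<\eta<\epsilon).$$
This gives assertion 3 for $s>s_*$. For $p=3$, rescale to small data on $[0,1]$, using $\|f_\lambda\|_{H^{s_*}}\le\lambda^{(\alpha-1)/2}\|f\|_{H^{s_*}}$ for $\lambda\le1$.

For $p\ge5$ we have $\limsup_{\lambda\to\infty}\|f_\lambda\|_{H^{s_c}}\lesssim\|f\|_{\dot H^{s_c}}$. If this is small, solve with data $f_\lambda$ on $[0,1]$, undo the scaling, and let $\lambda\to\infty$ dyadically. This gives assertion 4. ∎

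## 6. Proof of Theorem B

**The case $s<s_c$.** This case is due to Grande; we include a short proof. Take $0\ne\hat f\in C_c^\infty((1,1+1/p))$. Then $\mathcal A(f)$ has spatial spectrum in $[\frac12,2]$. It is nonzero at some time $t_0$, because $t^{-\beta}\mathcal A(f)(t)$ tends to a nonzero multiple of $F(f)$ as $t\to0$. Applying (3) to $f_\lambda$ at time $\lambda^{-\sigma}t_0$ gives $\lambda^{s-s_c}\lesssim\lambda^{p(s-s_c)}$. This fails as $\lambda\to\infty$.

**The case $p=3$, $s<s_*$.** Take $\hat f=1_{[N,N+\eta]}$ with $\eta=cN^{1-\sigma/2}$. If $\xi=\xi_1-\xi_2+\xi_3$ with $\xi_j\in[N,N+\eta]$, Taylor's formula gives
$$\Omega:=\xi^\sigma-\xi_1^\sigma+\xi_2^\sigma-\xi_3^\sigma=O(c^2).$$
By (5), for some constant $C\ne0$,
$$\widehat{\mathcal A(f)}(T,\xi)=C\xi^de^{-iT\xi^\sigma}\int_{\xi=\xi_1-\xi_2+\xi_3}\Big(\int_0^Te^{it\Omega}dt+o(1)\Big)\prod_j\hat f(\xi_j),$$
where the error is uniform as $N\to\infty$. For small $c$, the modulus is $\gtrsim N^d\eta^2$ on $[N,N+\eta]$. So (3) implies $N^{s+d}\eta^{5/2}\lesssim N^{3s}\eta^{3/2}$. This forces $2s\ge d+1-\sigma/2=2s_*$.

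**The case $\alpha<1$.** Fix $0\ne\hat f\in C_c^\infty((1,2))$, and put
$$g=e^{iNx}f,\qquad V=|Sf|^{p-1},\qquad v=e^{-it|D|^\sigma}g,\qquad h=\min(1,N^{1-\sigma}).$$
By polarization, (3) bounds the derivative of $\mathcal A$ at $f$ in the direction $g$. Near frequency $+N$, this derivative equals $\mu\frac{p+1}2G*(VSg)$. Hence $\|G*(VSg)(T)\|_2\lesssim1$. Pairing with $|D|^{-d}v(T)$ and using (5), we get
$$\int_0^T\!\!\int V|v|^2\,dx\,dt\lesssim N^{-d}+N^{-\sigma}+\int_0^T\langle tN^\sigma\rangle^{-\beta}\|Vv(t)\|_2\,dt.\tag{18}$$

For $t\le ch$ with $c$ small, $v$ is close to $e^{-itN^\sigma}g$ in $L^2$, and $V$ is uniformly close to $|f|^{p-1}$. Since $V\ge0$, the left side of (18) is $\gtrsim h$.

Next, $\|Vv(t)\|_2\lesssim\langle t/h\rangle^{-2}$ on $[0,T]$. This is trivial if $\sigma\le1$. If $\sigma>1$, nonstationary phase gives $|v|\lesssim\langle t/h\rangle^{-10}$ for $|x|\le t/(2h)$, and $V$ decays rapidly in $x$, uniformly on $[0,T]$.

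Since $hN^\sigma\to\infty$, the last two terms of (18) are $o(h)$. Thus $hN^d=\min(N^d,N^{1-\alpha})$ stays bounded, which is false. ∎

## 7. Proof of Theorem C

Now $p=3$, and the hypothesis reads $5\sigma+4\le8\alpha$. It implies $\alpha>\frac43$ and $\beta\ge\frac56$. Put
$$\gamma=2\alpha-\sigma-1,\qquad s_1=\frac{2-\alpha}6,\qquad\theta(r)=\frac{2r+d}\sigma.$$
Then $\frac\sigma4\le\gamma<\alpha-1$ and $0\le s_1<s_*<\frac14$. Direct computation gives
$$\theta(s_*)=\tfrac12-\tfrac\gamma\sigma\le\tfrac14,\qquad\theta(s_1)=\tfrac23\theta(s_*)\le\tfrac16,\qquad\theta(\tfrac14)<\tfrac12.\tag{19}$$

Fix $T,B>0$. It suffices to prove
$$\|1_{[0,t]}u\|_{X^{s_*}}\le C(T,B)\qquad\text{for }t<\min(T,T^*),\tag{20}$$
for $f\in H^\infty$ with $\|f\|_{H^{\alpha/2}}\le B$. Indeed, Theorem A(2) extends (20) to all data in this ball, and Theorem A(1) then gives $T^*=\infty$.

So let $f\in H^\infty$ and write $F=F(u)$. By (4),
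$$u=f+i^{-\beta}J_\beta(|D|^\alpha u+F),$$
where $J_\beta$ is convolution with $t_+^{\beta-1}/\Gamma(\beta)$. Hence, on compact subintervals of $[0,T^*)$, we have $u\in C^\beta_tH^k_x$ and $F\in C^\beta_t(H^k_x\cap L^1_x)$ for every $k$.

### 7.1 Spectral representation

For $\xi\ne0$ put $A=|\xi|^\alpha$. Define the positive measure
$$d\nu_\xi(\omega)=\frac{|\xi|^d}\beta\delta_{|\xi|^\sigma}+\rho\,d\omega,\qquad\rho=\frac{\sin\pi\beta}\pi\frac{1_{\omega<0}|\omega|^\beta}{\big||\omega|^\beta e^{i\pi\beta}-A\big|^2}\sim\frac{1_{\omega<0}|\omega|^\beta}{(|\omega|^\beta+A)^2}.$$
Cauchy's theorem on $\mathbb C\setminus(-\infty,0]$ gives
$$\frac1{z^\beta-A}=\int\frac{d\nu_\xi(\omega)}{z-\omega}.$$
Letting $z\to0$ gives $\int A\omega^{-1}d\nu_\xi=1$, and so $\int A|\omega|^{-1}d\nu_\xi=2/\beta-1$. Comparing Laplace transforms, we obtain for scalar $H\in L^2_{\rm loc}[0,\infty)$
$$S=\int e^{-it\omega}\frac A\omega\,d\nu_\xi,\qquad G*H=-i\int e^{-it\omega}\Phi^H_t\,d\nu_\xi,\qquad\Phi_t^H(\omega):=\int_0^te^{it'\omega}H(t')\,dt'.\tag{21}$$
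Since $\rho\in L^2_\omega$, these integrals converge absolutely and locally uniformly in $t$.

Write $\Phi_t(\omega,\xi)$ for $\Phi_t^H$ with $H=\hat F(\cdot,\xi)$. Then
$$\hat u(t,\xi)=\int e^{-it\omega}a_t\,d\nu_\xi,\qquad a_t=\frac A\omega\hat f-i\Phi_t.$$
Define
$$M_j(t)=\iint|\omega|^j|\Phi_t|^2\,d\nu_\xi\,d\xi\quad(j=0,1),\qquad\Lambda(t)=3+\sup_{t'\le t}(M_0+M_1)(t'),$$
$$\|g\|_{\mathcal H}^2=\iint|\tau|^{1-\beta}|\tilde g|^2\,d\tau\,d\xi,\qquad R(t)=\sup_{t'\le t}\|1_{[0,t']}F\|_{\mathcal H}^2.$$
These quantities are finite, by the regularity of $F$.

We have $\int(1+|\omega|)^{-1}d\nu_\xi\lesssim1$. For $\theta=\theta(\frac14)$, scaling gives $\int|\omega|^{-\theta}d\nu_\xi=C|\xi|^{-1/2}$. Cauchy–Schwarz, Hölder and the embedding $\dot H^{1/4}\subset L^4$ therefore give
$$\|u-Sf\|_{L^2_x}^2\lesssim M_0+M_1,\qquad\|u-Sf\|_{L^4_x}^2\lesssim M_0^{1-\theta}M_1^\theta.\tag{22}$$

### 7.2 Mass and energy

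In this subsection constants may depend on $T$ and $B$.

**Lemma 6.** $M_0(t)\lesssim(\log\Lambda(t))^{1-\beta}$.

*Proof.* First let $H\in C_c^\infty(0,t)$ and $y=1_{[0,t]}G*H$. Then
$$\int|\Phi_t^H|^2d\nu_\xi=2\operatorname{Im}\int_0^tH\bar y\,dt'=\frac{\sin\pi\beta}\pi\int_{\tau<0}|\tau|^\beta|\tilde y|^2\,d\tau.\tag{23}$$
For the first equality, differentiate $|\Phi^H_t|^2$ in $t$ and use (21). For the second, note that $H+Ay$ agrees on $(0,t)$ with the causal multiplier $(\tau+i0)^\beta$ applied to $y$, and use Plancherel.

Put $b=2/(1+\beta)$, so that $L^b\subset\dot H^{-\beta/2}$. The first two expressions in (23) are continuous in $H\in L^b(0,t)$. This follows from $\rho\lesssim|\omega|^{-\beta}$ and the Hardy–Littlewood–Sobolev inequality. By Fatou's lemma, (23) extends to $H\in L^b$, with $\ge$ in place of the second equality.

Let $k_0(t)=i^\beta t^{-\beta}/\Gamma(1-\beta)$. Then $k_0\in L^b(0,T)$, and $S=G*(1_{t>0}k_0)$ by (4). Apply (23) to $H=\hat F+k_0\hat f$, for which $y=1_{[0,t]}\hat u$, and integrate in $\xi$. Since $\operatorname{Im}\int F\bar u\,dx=0$,
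$$\mathcal M:=\iint|\Phi_t^H|^2d\nu_\xi\,d\xi=2\operatorname{Im}\iint k_0\hat f\,\bar y\,dt'd\xi\gtrsim\iint_{\tau<0}|\tau|^\beta|\tilde y|^2.\tag{24}$$

The right side controls only negative time frequencies, so we approximate $k_0$ by a function that has no others. Extend $k_0$ holomorphically to the upper half-plane, and for an integer $n\ge1$ set
$$k_n(t)=k_0(t)\Big[1-\Big(\frac t{t+2iT}\Big)^n\Big].$$
On the closed upper half-plane, $|k_n(t)|\lesssim|t|^{-\beta}\min(1,n/|t|)$. Hence $\tilde k_n$ is supported in $\tau\le0$, and
$$\|k_n\|_{\dot H^{-\beta/2}}\lesssim\|k_n\|_{L^b}\lesssim n^{(1-\beta)/2}.$$
On $(0,T]$ we have $|k_n-k_0|\le2^{-n}|k_0|$. Write $k_0=k_n+(k_0-k_n)$ in the middle expression of (24). By Plancherel, (24) and (22),
$$\mathcal M\lesssim n^{(1-\beta)/2}\mathcal M^{1/2}+2^{-n}\Lambda(t)^{1/2}.$$
Choosing $n=\lceil\log\Lambda(t)\rceil$ gives $\mathcal M\lesssim(\log\Lambda(t))^{1-\beta}$.

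Finally, (23) with $H=k_0$ and the boundedness of $S$ give $\int|\Phi_t^{k_0}|^2d\nu_\xi\lesssim1$. So $M_0\lesssim\mathcal M+1$. ∎

**Lemma 7.** *The quantity*
$$\frac1{2\pi}\iint\omega|a_t|^2\,d\nu_\xi\,d\xi+\frac\mu2\|u(t)\|_{L^4}^4$$
*is conserved. Consequently $\Lambda(t)\lesssim1+R(t)$.*

*Proof.* Fix $\xi$, and first replace $\hat F$ by a $C^1$ function $H$. Define $a_t$ accordingly, and put
$$y=S\hat f+G*H,\qquad y_L=\int_{|\omega|\le L}e^{-it\omega}a_t\,d\nu_\xi.$$
Since $\dot a_t=-ie^{it\omega}H$,
$$\frac d{dt}\int_{|\omega|\le L}\omega|a_t|^2d\nu_\xi=-2\operatorname{Re}\Big[\bar H\big(\dot y_L+iH\nu_\xi([-L,L])\big)\Big]=-2\operatorname{Re}(\bar H\dot y_L).$$
Integrate in time, integrate by parts, and let $L\to\infty$. As $y_L\to y$ uniformly, we get
$$\int\omega(|a_t|^2-|a_0|^2)\,d\nu_\xi=-2\operatorname{Re}\int_0^t\bar H\,dy.\tag{25}$$

By Young's theorem [Y], the Riemann–Stieltjes integral is a continuous bilinear map on $C^{b_1}\times C^{b_2}$ when $b_1+b_2>1$. Here $y\in C^\beta$ depends continuously on $H\in L^\infty$, and $\beta>\frac12$. So the right side of (25) is continuous in $H\in C^{1/2}$. The left side is too, because $|\omega|\rho\lesssim|\omega|^{1-\beta}$ and $1_{[0,t]}C^{1/2}\subset H^{(1-\beta)/2}$. By mollification, (25) holds for $H=\hat F(\cdot,\xi)\in C^\beta$.

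Now integrate (25) against $d\xi/2\pi$. The Riemann sums converge in $L^1_\xi$, since $u,F\in C^\beta_tL^2_x$. As $2\beta>1$, Taylor's formula identifies the resulting right side as $-\frac\mu2(\|u(t)\|_4^4-\|f\|_4^4)$. This proves conservation.

Next, $\iint|\omega||a_0|^2d\nu_\xi\,d\xi\lesssim\|f\|_{\dot H^{\alpha/2}}^2$, and the part of $M_1$ with $\omega<0$ is $O(R)$. Conservation therefore gives
$$M_1(t)\lesssim1+R(t)+\|u(t)\|_4^4.$$
By (22) and Lemma 6, $\|u(t)\|_4^4\lesssim\Lambda^{2\theta(1/4)}\log\Lambda$. Since $2\theta(\frac14)<1$, this term and $M_0$ can be absorbed, giving $\Lambda\lesssim1+R$. ∎

### 7.3 Restarting the solution

The next lemma shows that $M_0$ and $M_1$ control the whole effect of the past. The constants in this subsection do not depend on $T$, $B$ or $t_0$.

**Lemma 8.** *Suppose $M_0(t_0)\le m$ and $M_1(t_0)\le Z$, with $m>0$. Let $I=[t_0,t_0+1]$ and $U=Sf+G*(1_{[0,t_0]}F)$. For $0\le r<\frac14$,*
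$$\|1_IU\|_{X^r}^2\lesssim\|f\|_{H^r}^2+m(1+Z/m)^{\theta(r)}.$$

*Proof.* On $I$ we have $\hat U=\int e^{-it\omega}a_{t_0}\,d\nu_\xi$. The atom of $\nu_\xi$ contributes a free wave $e^{-it|D|^\sigma}g$, with
$$\|g\|_{H^r}^2\lesssim\|f\|_{H^r}^2+\iint(1+|\omega|)^{\theta(r)}|\Phi_{t_0}|^2d\nu_\xi\,d\xi.$$
Hölder's inequality and (13) handle this part.

The remaining part $W$, defined for all $t$ by the same formula, satisfies $\tilde W=2\pi\rho\,a_{t_0}$. On a block $(N,K)\ne(1,1)$ we have $\rho\lesssim|\omega|^\beta\max(N,K)^{-2\alpha}$. By (6), Plancherel and $\beta>\frac12$,
$$\|P_NQ_KW\|_{N,K}\lesssim\min(1,K/N)^\alpha\big(\|P_Nf\|_2+b_K\big),$$
where
$$b_K^2=K^d\min\big(m,K^{-\sigma}(m+Z)\big).$$
The terms with $P_Nf$ sum as in (13). For the other terms, $r<\alpha-1$ gives
$$\sum_NN^rw(N/K)\min(1,K/N)^\alpha\lesssim K^r.$$
Since $0<\theta(r)<1$, we also have $\sum_KK^rb_K\lesssim m^{1/2}(1+Z/m)^{\theta(r)/2}$.

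It remains to treat $W_1=P_1Q_1W$. It satisfies $\|W_1\|_{L^\infty_tL^2_x}\lesssim\|f\|_2+m^{1/2}$. Fix a Schwartz function $\chi$ with compact spectrum and no zeros on $[0,1]$. Then $\chi(t-t_0)W_1$ obeys the same bound in $X^r$. Multiply by $1_I/\chi(t-t_0)$ and use Lemma 1(b). ∎

**Lemma 9.** *For $v\in X^{s_*}$, $\|F(v)\|_{\mathcal H}\lesssim\|v\|_{X^{s_1}}^3$.*

*Proof.* Put
$$b_K=K^{s_1-\frac14}\sum_N\frac{N^{1/4}(1+N/K)^{1/4}c_v(N)}{w(N/K)}.$$
Since $\epsilon=\frac{\alpha-1}8<\frac14-s_1$, Young's inequality gives $\|b\|_{\ell^2}\lesssim\|v\|_{X^{s_1}}$. By (6) and the first bound in (15),
$$\|Q_Kv\|_{L^\infty_xL^2_t}\lesssim K^{\frac{1-\sigma}2-s_1}b_K,\qquad\sum_{L\le K}\|Q_Lv\|_{L^4_xL^\infty_t}\lesssim K^{\frac14-s_1}b_K.$$
Expand $F(v)$ in time-frequency pieces, and collect the terms whose largest index is $K$. They have time frequency $O(K^\sigma)$. By Hölder's inequality, their total $\mathcal H$ norm is at most a constant times
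$$K^{\frac d2+\frac{1-\sigma}2+\frac12-3s_1}b_K^3=b_K^3.$$
Sum in $K$. ∎

### 7.4 The iteration

Constants may again depend on $T$ and $B$. All times at which $u$ is evaluated are less than $\min(T,T^*)$.

Suppose $R(t_0)\le Z$ with $Z\ge3$, and put $m=(\log Z)^{1/4}$. Since $1-\beta\le\frac14$, Lemmas 6 and 7 give
$$M_0(t_0)\lesssim m,\qquad M_1(t_0)\lesssim Z.$$
Choose a dyadic $\lambda\le1$ such that
$$h=h(Z):=\lambda^\sigma\sim c\,m^{-3/2}Z^{-1/2},$$
where $c$ is a small constant to be fixed.

Under $u\mapsto u_\lambda$, the interval $[t_0,t_0+h]$ becomes a unit interval. By a change of variables, $M_0$ is multiplied by $\lambda^\gamma$, while $M_1$ and the squared $\mathcal H$ norms of the nonlinearity are multiplied by $\lambda^\gamma h$. Also $\|f_\lambda\|_{H^r}^2\lesssim\lambda^{\alpha-1}\le\lambda^\gamma$ for $0\le r<\frac14$.

Let $D_r$ be the $X^r$ norm of the source in Lemma 8 for the rescaled solution. Then
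$$D_r^2\lesssim\lambda^\gamma m(1+hZ/m)^{\theta(r)}.$$
Since $\lambda^\gamma\le h^{1/4}$, (19) gives
$$D_{s_*}^8\lesssim hm^4+h^2m^3Z\lesssim c.$$
Fix $c$ so small that (17) applies with $r=s_1$. By uniqueness, $u_\lambda$ has $X^{s_*}$ norm $O(1)$ and $X^{s_1}$ norm $O(D_{s_1})$ on the unit interval.

Apply Lemmas 1(b) and 9, and undo the scaling. For $t_0\le t\le t_0+h$, using (19) again,
$$\|1_{[t_0,t]}F\|_{\mathcal H}^2\lesssim\frac{D_{s_1}^6}{\lambda^\gamma h}\lesssim m^3\Big(\frac1h+\frac Zm\Big)^{1/2}\lesssim m^{5/2}Z^{1/2}.$$
By the choice of $h$ and $m$, this says
$$\|1_{[t_0,t]}F\|_{\mathcal H}^2\le C_1\,h\,Z\log Z.\tag{26}$$

The quantity $\|g\|_{\mathcal H}^2$ is a constant multiple of $\iint\|g(t)-g(t')\|_2^2\,|t-t'|^{\beta-2}\,dt\,dt'$. So for functions with disjoint time supports,
$$\Big\|\sum_jg_j\Big\|_{\mathcal H}^2\le2\sum_j\|g_j\|_{\mathcal H}^2.\tag{27}$$

Now start from $t_0=0$ and $Z_0=3$, and define
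$$t_{j+1}=t_j+h(Z_j),\qquad Z_{j+1}=Z_j+2C_1h(Z_j)Z_j\log Z_j.$$
By (26), (27) and induction, $R(t)\le Z_j$ for $t\le t_j$. Moreover,
$$\log Z_{j+1}\le\big(1+2C_1h(Z_j)\big)\log Z_j,\qquad\text{so}\qquad\log Z_j\le e^{2C_1t_j}\log3.$$

Hence $Z_j$ is bounded, and $h(Z_j)$ is bounded below, as long as $t_j\le T$. A bounded number of steps therefore covers $[0,\min(T,T^*))$, and the scaling parameters lie in a finite set depending only on $T$ and $B$. On each step $u_\lambda$ has $X^{s_*}$ norm $O(1)$. Lemma 1(d) and summation over the steps give (20). This proves Theorem C. ∎
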